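# An Isospectral Corrector for Korteweg–de Vries Solvers with Error Bounds Valid for All Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The Korteweg–de Vries (KdV) equation describes long nonlinear waves in shallow and stratified seas. Each of its periodic solutions stays on an invariant torus fixed by infinitely many conservation laws. Time-stepping solvers typically enforce only a few of these laws, and their standard error bounds grow exponentially in time. This article presents a corrector that is applied at fixed time intervals and restores the spectral gap lengths of the associated Hill operator. We prove that it converges at a rate independent of the number $N$ of Fourier modes, even when gaps are closed. For every initial state in $H^s$, $s>0$, and every integrator with finite-time error $O(\eta)$, the corrected states remain within $O(N^{-s})$ of the exact torus for all time. The $L^2$ error is at most $C(1+t)(\eta+N^{-s})$ for all $t\ge0$. No smallness, nonresonance, or soliton assumption is made. The result covers Fourier pseudo-spectral discretization with explicit Runge–Kutta stepping, without dealiasing and at asymptotically negligible extra cost. We also show that the linear growth is attained, and that exact conservation of mass, momentum, and energy alone permits quadratic growth.

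## 1. Introduction

The KdV equation is the standard idealized model of solitary waves in the ocean, and its complete integrability explains why such waves survive collisions. A long simulation should retain this structure. Irawan et al. [1] recently examined the question for a Fourier pseudo-spectral solver with eighth-order Runge–Kutta (RK) stepping. In four test cases they found relative momentum and energy errors below $10^{-5}$ and soliton speeds within 5% of theory. They interpreted recurrence diagnostics as evidence that integrability is preserved, and noted that errors might accumulate in longer runs.

Convergence on a fixed time interval is well understood, both for spectral discretizations [2] and for rough data [3]. Long-time results are more restricted. De Frutos and Sanz-Serna [4] showed that the leading error term for one soliton grows linearly for conservative schemes and quadratically in general. Álvarez and Durán [5] studied multi-solitons. Recent relaxation and projection methods conserve several invariants at once [6,7], including mass, momentum, and energy to machine precision [8]. For finite-dimensional integrable systems, symplectic methods have linear error growth near Diophantine tori over long but finite times [9, Ch. X]. These results do not give an all-time error bound for general KdV data.

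The closest result for general data is due to Alama Bronsard, Chen, and Dolbeault [10]. They obtained the $L^2$ bound $C(1+t)N^{1-s}$, $s>1$, for the Benjamin–Ono and Calogero–Sutherland equations. Their schemes rest on explicit solution formulas, and they point out that KdV lacks the Hardy space structure behind those formulas. For periodic KdV, Bilman, Nabelek, and Trogdon [11] compute large-genus solutions without time stepping, but give no error bound for the approximation of general data.

In this work, we prove an all-time bound with linear growth for KdV, together with uniform preservation of the entire Lax spectrum. The method adds one operation to an existing solver. The main difficulty is that the number of constraints grows with $N$, while the constraints lose differentiability as gaps close. For smooth data, most gaps are nearly closed.

Several ingredients have precedents. Projection onto invariants [9, Sec. IV.4] and isospectral integration of matrix flows [12] are established ideas. So is least-squares fitting of eigenvalues [13], including for Hill's operator [14]. Our use of off-diagonal matrix elements at double eigenvalues follows an idea of Friedland, Nocedal, and Overton [15], and our treatment of the modulus resembles error reduction in phase retrieval [16]. The contributions here are the corrector, its convergence uniformly in $N$ and in the gap sizes, and the resulting all-time estimates.

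## 2. Materials and Methods

### 2.1. Model Description

Consider

$$u_t+\varepsilon uu_x+\mu u_{xxx}=0 \tag{1}$$

on a periodic domain of length $L$. The substitution $u=-6\mu\varepsilon^{-1}L^{-2}\,[c+q(x/L,\mu t/L^3)]$, with the constant $c$ chosen so that $q$ has mean zero, gives

$$q_t=-q_{xxx}+6(c+q)q_x,\qquad x\in\mathbb R/\mathbb Z,\qquad q(0)=q_0. \tag{2}$$

We denote the flow of (2) by $S(t)$. Changing $c$ only composes it with a translation.

Let $\|\cdot\|$ be the $L^2(0,1)$ norm, and let $\langle f,g\rangle=\int_0^1fg\,dx$, without conjugation. The spaces $L^2_0$ and $H^s_0$ consist of real functions of mean zero. We write $P_N$ for truncation to the modes $e^{2\pi ijx}$ with $|j|\le N$, and set $X_N=P_NL^2_0$.

The Hill operator $\mathcal L_q=-\partial_x^2+q$ has periodic and antiperiodic eigenvalues

$$\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\cdots. \tag{3}$$

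Here $\lambda_n^-$ and $\lambda_n^+$ are the $n$th and $(n+1)$th eigenvalues on the space $\mathcal H_n$ of functions with $f(x+1)=(-1)^nf(x)$. This space has the orthonormal basis $e^{i\pi kx}$, $k\equiv n \pmod 2$. We put $\lambda_0^\pm=\lambda_0$. The gap lengths are $\gamma_n=\lambda_n^+-\lambda_n^-$, $n\ge1$. The isospectral torus and the distance to it are

$$\mathcal T=\{v\in L^2_0:\lambda_n^\pm(v)=\lambda_n^\pm(q_0)\text{ for all }n\},\qquad d(q)=\inf_{v\in\mathcal T}\|q-v\|. \tag{4}$$

Besides standard eigenvalue perturbation theory [17], we use five published results.

**(F1)** One has $\lambda_n^\pm=\pi^2n^2+O(1)$, uniformly in $n$ and on bounded subsets of $L^2_0$ [18,19].

**(F2)** There is a Birkhoff map $\Omega:q\mapsto(z_n)_{n\ge1}$ that, for each $s\ge0$, is a real analytic diffeomorphism from $H^s_0$ onto $\{z:\sum n^{2s+1}|z_n|^2<\infty\}$. It maps $\mathcal T$ onto $\{z:|z_n|=|z_n(q_0)|\text{ for all }n\}$. The flow acts by $z_n\mapsto e^{i\omega_nt}z_n$, where the frequencies $\omega_n$ depend only on the actions $I_m=|z_m|^2/2$ [18,19].

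**(F3)** There is a real analytic diffeomorphism $Z:L^2_0\to\ell^2(\mathbb N;\mathbb R^2)$ with $|Z_n(q)|=\gamma_n(q)$ [20]; see also [21]. The gap lengths of $q\in L^2_0$ determine its spectrum [22], so $\mathcal T=\{v\in L^2_0:\gamma(v)=\gamma(q_0)\}$.

**(F4)** The map $S(t)$ is Lipschitz on bounded subsets of $L^2_0$, uniformly on bounded time intervals [23]. For $s\ge0$, the orbits of a bounded subset of $H^s_0$ form a bounded set [19, Cor. 1.1].

**(F5)** Suppose a Hermitian matrix has two diagonal blocks whose spectra are at distance $\Delta>0$, and off-diagonal block $E$. Then its ordered eigenvalues differ from those of its block-diagonal part by at most $\|E\|^2/\Delta$ [24].

Regularity is measured by a nondecreasing, unbounded weight $w$ on $[0,\infty)$ with $w(0)=1$ and $w(x+y)\le w(x)w(y)$. Put $\|v\|_w^2=\sum_jw(|j|)^2|\hat v_j|^2$ and $\delta_N=1/w(N)$. We assume that

$$\mathcal T\subset\mathcal K:=\{v\in L^2_0:\|v\|_w\le A\} \tag{5}$$

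for some $A$. For $w(j)=(1+j)^s$, $s>0$, this holds for every $q_0\in H^s_0$, because (F2) makes $\mathcal T$ compact in $H^s_0$. The same is true of Gevrey data with $w(j)=\exp(\alpha j^\beta)$, $0<\beta<1$, by the weighted version of (F2) in [25]. The set $\mathcal K$ is compact in $L^2_0$, and $\|v-P_Nv\|\le A\delta_N$ on it.

### 2.2. Numerical Implementation

For $q\in X_N$, form the Galerkin matrix of $\mathcal L_q$ on the modes $e^{i\pi kx}$ with $|k|\le4N$. It splits into an even block and an odd block, each real symmetric in the sine–cosine basis. Let $\tilde\lambda_n^-$ and $\tilde\lambda_n^+$ be the $n$th and $(n+1)$th eigenvalues of the block with the parity of $n$. Let $\varphi_n^\pm$ be corresponding real orthonormal eigenfunctions, chosen arbitrarily at a double eigenvalue. We call these Ritz values and Ritz functions.

With $\tilde\gamma_n=\tilde\lambda_n^+-\tilde\lambda_n^-$, define for $1\le n\le N$

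$$r_n(q)=\tilde\gamma_n(q)-\tilde\gamma_n(P_Nq_0),\qquad \psi_n=(\varphi_n^++i\varphi_n^-)^2,\qquad G_n=\operatorname{Re}\psi_n. \tag{6}$$

One iteration of the corrector is

$$q\longmapsto q-\frac{\|D\|^2}{\sum_{n=1}^N|\langle\psi_n,D\rangle|^2}\,D,\qquad D=P_N\sum_{n=1}^Nr_n(q)\,G_n. \tag{7}$$

Each $G_n=(\varphi_n^+)^2-(\varphi_n^-)^2$ has period one and mean zero, so the iterates stay in $X_N$. We stop once the Euclidean norm of the residual satisfies $|r|\le\delta_N$, and call the output $\mathcal C(q)$. There is no step length to tune, and the maps $\Omega$ and $Z$ are never computed.

Now fix a window length $T>0$. An integrator is a family of maps $\Phi_t:X_N\to L^2_0$, defined at output times $t\in(0,T]$ that include $T$. We call it *admissible with accuracy $\eta$* if, for every $R$, there is a constant $C_R$ such that

$$\|\Phi_t(y)-S(t)y\|\le C_R\,\eta\qquad\text{for all }y\in X_N\text{ with }\|y\|_w\le R, \tag{8}$$

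once $N$ is large and $\eta$ is small, depending on $R$. This is ordinary finite-time convergence. The corrected solver is

$$q^0=P_Nq_0,\qquad q^{k+1}=\mathcal C\big(P_N\Phi_T(q^k)\big). \tag{9}$$

Its output is $q_{\rm num}(kT)=q^k$, and $q_{\rm num}(kT+t)=\Phi_t(q^k)$ for output times $0<t<T$.

### 2.3. Spectral Analysis

The analysis of (7) rests on four estimates. They concern the eigenfunctions, the relation between $r$ and $d$, the independence of the $G_n$, and the change of the gaps in one step. Constants never depend on $n$, $N$, or the choice of eigenfunctions.

**Lemma 1.** *Let $q$ range over a bounded subset of $L^2_0$. For Ritz quantities, assume also that $q\in X_N$, that $N$ is large, and that $0\le n\le N+2$. Then*

$$0\le\tilde\lambda_n^\pm-\lambda_n^\pm\le C/N. \tag{10}$$

*Both for exact real orthonormal eigenfunctions and for Ritz functions,*

$$\|\varphi_n^\pm\|_\infty\le\|\widehat{\varphi_n^\pm}\|_{\ell^1}\le C,\qquad \|\psi_n-2e^{\pm i(2\pi nx+\theta_n)}\|\le C/n. \tag{11}$$

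*The second estimate holds for $n\ge1$, with a suitable sign and real phase $\theta_n$.*

*Proof.* Split a real $f\in\mathcal H_n$ as $f_1+f_2$, where $f_1$ contains the modes $|k|\le4N$. Since $\|q\|_\infty\le C\sqrt N$, we have $2|\langle qf_1,f_2\rangle|\le CN^{-1}\|f_1\|^2+N^2\|f_2\|^2$. Therefore

$$\langle\mathcal L_qf,f\rangle\ge\langle\mathcal L_qf_1,f_1\rangle-CN^{-1}\|f_1\|^2+15\pi^2N^2\|f_2\|^2.$$

The min–max principle gives $\tilde\lambda_n^\pm\ge\lambda_n^\pm\ge\min(\tilde\lambda_n^\pm-C/N,\,15\pi^2N^2)$. By (F1), $\lambda_n^\pm<15\pi^2N^2$, which proves (10).

Let $(\lambda,\varphi)$ be an exact or Ritz eigenpair of index $n$. Then $|\lambda-\pi^2n^2|\le C$, and on all retained modes

$$(\pi^2k^2-\lambda)\hat\varphi(k)=-\widehat{q\varphi}(k). \tag{12}$$

For $J$ large and $\big||k|-n\big|>J$, the factor on the left has modulus at least $(|k|-n)^2$. Since $\|q\varphi\|\le\|q\|\,\|\hat\varphi\|_{\ell^1}<\infty$, the Cauchy–Schwarz inequality gives

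$$\|\hat\varphi\|_{\ell^1}\le C\sqrt J+CJ^{-3/2}\|q\|\,\|\hat\varphi\|_{\ell^1}.$$

Fixing $J$ large proves the first part of (11).

For large $n$, the factor in (12) has modulus at least $n$ whenever $|k|\ne n$. Hence $\varphi_n^+$ and $\varphi_n^-$ lie within $C/n$ in $L^2$ of an orthonormal pair $\sqrt2\cos(\pi nx+\theta_n/2)$ and $\pm\sqrt2\sin(\pi nx+\theta_n/2)$. Squaring $\varphi_n^++i\varphi_n^-$ and using the uniform bound gives the second part. For bounded $n$ it follows from the first part. ∎

For real $h$, estimate (11) implies

$$|\langle\psi_n,h\rangle|\le2|\hat h_n|+C\|h\|/n,\qquad \sum_n|\langle\psi_n,h\rangle|^2\le B^2\|h\|^2. \tag{13}$$

Along a segment $q+th$, the ordered eigenvalues are continuous and piecewise analytic, with derivatives $\langle(\varphi_n^\pm)^2,h\rangle$. Integration gives, on bounded sets,

$$|\lambda_n^\pm(q+h)-\lambda_n^\pm(q)|\le C\|h\|,\qquad |\gamma_n(q+h)-\gamma_n(q)|\le2|\hat h_n|+C\|h\|/n. \tag{14}$$

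The same bounds hold for Ritz values when $q,h\in X_N$ and $n\le N+2$.

From now on, constants depend only on $w$ and $A$ unless stated otherwise. By (3), (F1), and compactness, there is $\kappa>0$ such that $\lambda_n^--\lambda_{n-1}^+\ge2\kappa n$ on $\mathcal K$ for all $n\ge1$. Together with (10) and (14), this gives the following separation property for small $d_0$ and large $N$.

**(S)** *If $q\in X_N$ is within $d_0$ of $\mathcal K$ and $1\le n\le N$, the pair $\lambda_n^\pm$ is at distance at least $\kappa n$ from the other eigenvalues on $\mathcal H_n$. The same holds for $\tilde\lambda_n^\pm$ within its block.*

No separation inside a pair is asserted. We decrease $d_0$ and increase the lower bound on $N$ as needed.

**Lemma 2.** *For $q\in X_N$ with $d(q)\le d_0$,*

$$|r(q)|\le C\big(d(q)+\delta_N\big),\qquad d(q)\le C\big(|r(q)|+\delta_N\big). \tag{15}$$

*Proof.* Choose $v\in\mathcal T$ with $\|q-v\|=d(q)$, and put $\sigma=d(q)+\delta_N\le1$. We first sharpen (10).

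The capped weight $w_*=\min(w,1/\sigma)$ is submultiplicative, and $\|q\|_{w_*}\le A+1$. Set $W(k)=w_*\big((|k|/2-N)_+\big)$. Then $W(k+2j)\le W(k)w_*(|j|)$. Moreover, $W(k)=1$ for $|k|\le2N$ and $W(k)=1/\sigma$ for $|k|>4N$.

Let $(\tilde\lambda,\varphi)$ be a Ritz pair with $n\le N$, and put $Y=\sum_{|k|>2N}W(k)|\hat\varphi(k)|$. For $|k|>2N$ the factor in (12) is at least $k^2$. The Cauchy–Schwarz and Young inequalities, with (11), give

$$Y\le CN^{-3/2}\|W\widehat{q\varphi}\|_{\ell^2}\le CN^{-3/2}(A+1)(C+Y).$$

Thus $Y\le CN^{-3/2}$. The defect $(\mathcal L_q-\tilde\lambda)\varphi$ consists of the modes $|k|>4N$ of $q\varphi$. Since $q\in X_N$, these involve only the modes $|k|>2N$ of $\varphi$. Hence

$$\|(\mathcal L_q-\tilde\lambda)\varphi\|\le\sigma(A+1)Y\le CN^{-3/2}\sigma.$$

Let $V$ have columns $\varphi_n^\pm$, and let $E$ have their defects as columns. Since $V^*E=0$, the self-adjoint operator $\mathcal L_q-EV^*-VE^*$ has $\varphi_n^\pm$ as eigenfunctions, with eigenvalues $\tilde\lambda_n^\pm$. By Weyl's inequality, these are within $CN^{-3/2}\sigma$ of two eigenvalues of $\mathcal L_q$ with distinct indices. By (10) and (S), those eigenvalues are $\lambda_n^\pm$. Summing over $n$ gives

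$$\Big(\sum_{n\le N}|\tilde\gamma_n(q)-\gamma_n(q)|^2\Big)^{1/2}\le C\sigma/N. \tag{16}$$

Apply (16) to $q$ and to $P_Nq_0$, and compare $P_Nq_0$ with $q_0$ by (14). This yields

$$\big|r(q)-\big(\gamma_n(q)-\gamma_n(q_0)\big)_{n\le N}\big|\le C\big(\delta_N+d(q)/N\big). \tag{17}$$

Next use (14) with $h=q-v$, noting that $\gamma(v)=\gamma(q_0)$ and that $\hat h_n=-\hat v_n$ for $n>N$. We obtain

$$\|\gamma(q)-\gamma(q_0)\|_{\ell^2}\le Cd(q),\qquad \Big(\sum_{n>N}|\gamma_n(q)-\gamma_n(q_0)|^2\Big)^{1/2}\le C\big(\delta_N+N^{-1/2}d(q)\big). \tag{18}$$

The first inequality in (15) follows.

For the second, rescale each vector $Z_n(q)$ to length $\gamma_n(q_0)$, choosing any direction if it vanishes. By (F3), the resulting sequence is $Z(v')$ for some $v'\in\mathcal T$, and

$$\|Z(q)-Z(v')\|_{\ell^2}=\|\gamma(q)-\gamma(q_0)\|_{\ell^2}\le Cd_0.$$

The derivative of $Z^{-1}$ is bounded on a uniform neighborhood of the compact set $Z(\mathcal K)$. Therefore, by (17) and (18),

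$$d(q)\le C\|\gamma(q)-\gamma(q_0)\|_{\ell^2}\le C\big(|r(q)|+\delta_N+N^{-1/2}d(q)\big).$$

For large $N$ the last term is absorbed. ∎

**Lemma 3.** *There is $a>0$ such that, for $q\in X_N$ within $d_0$ of $\mathcal K$,*

$$\Big\|P_N\sum_{n=1}^Nb_nG_n\Big\|\ge a|b|\qquad\text{for all }b\in\mathbb R^N. \tag{19}$$

*Proof.* First take $v\in\mathcal K$ and form $G_n$ from any exact real orthonormal eigenfunctions. If $Z_n'(v)h=0$, then $\gamma_n(v+th)=\gamma_n(v)+O(t^2)$. The right derivative of $\gamma_n(v+th)$ at $t=0$ is $\langle G_n,h\rangle$ at an open gap and $|\langle\psi_n,h\rangle|$ at a closed one. In both cases,

$$Z_n'(v)h=0\quad\Longrightarrow\quad\langle G_n,h\rangle=0.$$

Since $Z'(v)$ is invertible, we can define $h_n\in L^2_0$ by $Z_n'(v)h_n=Z_n'(v)G_n$ and $Z_m'(v)h_n=0$ for $m\ne n$. Then

$$\langle G_n,h_n\rangle=\|G_n\|^2,\qquad\langle G_m,h_n\rangle=0\quad(m\ne n). \tag{20}$$

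Also $G_n\neq0$. Otherwise $\varphi_n^+=\pm\varphi_n^-\ne0$ on some interval. The differential equation would then force equal eigenvalues and $\varphi_n^+=\pm\varphi_n^-$ everywhere, contradicting orthogonality.

Suppose the lemma fails. Then there are $N_i\to\infty$, potentials $q_i\in X_{N_i}$ converging to some $v\in\mathcal K$, and unit vectors $b^i$ for which the left side of (19) tends to zero. For fixed $n$, the Ritz functions are bounded in $H^1$, because $\|\varphi'\|^2=\tilde\lambda-\langle q_i,\varphi^2\rangle$. Along a diagonal subsequence they converge uniformly and weakly in $H^1$. By (10), (12), and (14), the limits are orthonormal eigenfunctions for $\lambda_n^\pm(v)$. We may also assume that $b_n^i\to b_n$ for every $n$.

For $h\in L^2_0$, estimate (13) controls the tails uniformly in $i$, so

$$0=\lim_i\sum_{n\le N_i}b_n^i\langle G_n^i,P_{N_i}h\rangle=\sum_nb_n\langle G_n,h\rangle.$$

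By (20), every $b_n$ vanishes, and hence $\sum_n|b_n^i|/n\to0$. On the other hand, (11) and the orthogonality of the functions $2\cos(2\pi nx+\theta_n)$ give

$$\Big\|P_{N_i}\sum_nb_n^iG_n^i\Big\|\ge\sqrt2-C\sum_n\frac{|b_n^i|}{n}.$$

This is a contradiction. ∎

**Lemma 4.** *There is $h_0>0$ such that, for $q,h\in X_N$ with $d(q)\le d_0$ and $\|h\|\le h_0$,*

$$\Big|\,\tilde\gamma_n(q+h)-\big|\tilde\gamma_n(q)+\langle\psi_n,h\rangle\big|\,\Big|\le C\|h\|^2/n,\qquad 1\le n\le N. \tag{21}$$

*Proof.* Decompose the relevant parity block for $q+h$ with respect to $\operatorname{span}(\varphi_n^+,\varphi_n^-)$ and its orthogonal complement. By (11), the off-diagonal block has norm at most $C\|h\|$. The first diagonal block is

$$\begin{pmatrix}\tilde\lambda_n^++\langle(\varphi_n^+)^2,h\rangle&\langle\varphi_n^+\varphi_n^-,h\rangle\\ \langle\varphi_n^+\varphi_n^-,h\rangle&\tilde\lambda_n^-+\langle(\varphi_n^-)^2,h\rangle\end{pmatrix}.$$

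Its eigenvalues lie within $C\|h\|$ of $\tilde\lambda_n^\pm(q)$, and their difference is exactly $|\tilde\gamma_n(q)+\langle\psi_n,h\rangle|$.

By Weyl's inequality and (14), the first $n+2$ eigenvalues of the block-diagonal part lie within $C\|h\|$ of the corresponding Ritz values of $q$. For small $h_0$, property (S) then shows that the displayed block supplies the $n$th and $(n+1)$th of them. It also shows that the spectra of the two diagonal blocks are at least $\kappa n/2$ apart. Now (F5) gives (21). ∎

## 3. Results

We treat the corrector first, then a general corrected integrator, and then the pseudo-spectral solver. Two examples close the section.

**Theorem 1 (convergence of the corrector).** *Assume (5). There are $N_0$, $d_1>0$, $\rho\in(0,1)$, and $C_1\ge A$, depending only on $w$ and $A$, with the following property. If $N\ge N_0$ and $y\in X_N$ satisfies $d(y)\le d_1$, then each iteration of (7) started from $y$ multiplies $|r|$ by at most $\rho$. The corrector stops after at most $C_1\log(2+d(y)/\delta_N)$ iterations, and*

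$$d(\mathcal C(y))\le C_1\delta_N,\qquad\|\mathcal C(y)-y\|\le C_1\big(d(y)+\delta_N\big). \tag{22}$$

*Proof.* Consider a step from $q$ with $d(q)\le d_0$ and $r=r(q)\ne0$. Put $\Gamma=\sum_n|\langle\psi_n,D\rangle|^2$. Lemma 3 gives $\|D\|\ge a|r|$, and

$$\|D\|^2=\operatorname{Re}\sum_nr_n\langle\psi_n,D\rangle\le|r|\,\Gamma^{1/2}.$$

Thus $\Gamma>0$, and the increment $h=-\|D\|^2D/\Gamma$ satisfies

$$\|h\|\le|r|^2/\|D\|\le|r|/a. \tag{23}$$

Expanding the square and using (13), we find

$$\sum_n|r_n+\langle\psi_n,h\rangle|^2=|r|^2-\frac{\|D\|^4}{\Gamma}\le\Big(1-\frac{a^2}{B^2}\Big)|r|^2. \tag{24}$$

The targets $g_n=\tilde\gamma_n(P_Nq_0)$ are nonnegative, so $\big||\zeta|-g_n\big|\le|\zeta-g_n|$ for every complex $\zeta$. If $|r|\le ah_0$, Lemma 4 therefore gives

$$|r_n(q+h)|\le|r_n+\langle\psi_n,h\rangle|+C\|h\|^2/n.$$

Combining this with (23) and (24) yields

$$|r(q+h)|\le(1-a^2/B^2)^{1/2}|r|+C|r|^2\le\rho|r|$$

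for a fixed $\rho<1$, provided $|r|$ is below a fixed threshold.

By Lemma 2, $|r(y)|\le C(d(y)+\delta_N)$, which is below that threshold for small $d_1$ and large $N_0$. As long as the contraction applies, (23) bounds the total displacement by $|r(y)|/(a(1-\rho))$. For small $d_1$ and large $N_0$, induction therefore keeps every iterate within $d_0$ of $\mathcal T$. This proves the contraction, the iteration count, and the second bound in (22). The first bound follows from the stopping rule and Lemma 2. ∎

**Theorem 2 (error bounds for all time).** *Assume (5), and let $\Phi$ be admissible with accuracy $\eta$. For all sufficiently large $N$ and small $\eta$, the scheme (9) is defined for every $k\ge0$, and*

$$\sup_{k\ge0}d(q^k)\le C_1\delta_N. \tag{25}$$

*At every output time $t\ge0$,*

$$d(q_{\rm num}(t))\le C(\eta+\delta_N),\qquad \|q_{\rm num}(t)-S(t)q_0\|\le C(1+t)(\eta+\delta_N). \tag{26}$$

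*Each correction takes at most $C\log(2+\eta/\delta_N)$ iterations. The constant $C$ and the thresholds on $N$ and $\eta$ depend only on $w$, $A$, $T$, and the constants in the definition of admissibility.*

*Proof.* We construct $v^k\in\mathcal T$ with $\|q^k-v^k\|\le C_1\delta_N$, starting from $v^0=q_0$. Given $v^k$, the fact that $q^k\in X_N$ implies

$$\|q^k\|_w\le\|P_Nv^k\|_w+w(N)\|P_N(q^k-v^k)\|\le A+C_1.$$

This radius depends neither on $k$ nor on the integrator. Hence (8) applies with one fixed $R$. Together with (F4), it gives

$$\|\Phi_t(q^k)-S(t)v^k\|\le C(\eta+\delta_N) \tag{27}$$

at all output times $t\le T$.

Since $S(T)v^k\in\mathcal T$, the state $y=P_N\Phi_T(q^k)$ satisfies

$$d(y)\le\|y-S(T)v^k\|\le C(\eta+\delta_N)\le d_1.$$

Theorem 1 now provides $q^{k+1}$, a point $v^{k+1}\in\mathcal T$ within $C_1\delta_N$ of it, and the iteration count. It also gives

$$\|v^{k+1}-S(T)v^k\|\le C(\eta+\delta_N). \tag{28}$$

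This closes the induction and proves (25). The first bound in (26) follows from (27).

The maps $\Omega$ and $\Omega^{-1}$ are Lipschitz on the compact sets $\mathcal K$ and $\Omega(\mathcal K)$. All points of $\mathcal T$ have the same frequencies, so the flow is an isometry of $\Omega(\mathcal T)$. Consequently,

$$\|S(t)v-S(t)v'\|\le C\|v-v'\|\qquad\text{for all }v,v'\in\mathcal T,\ t\in\mathbb R. \tag{29}$$

Summing the errors of the individual windows, we obtain

$$\|v^k-S(kT)q_0\|\le\sum_{j=1}^k\big\|S((k-j)T)v^j-S((k-j)T)S(T)v^{j-1}\big\|\le Ck(\eta+\delta_N).$$

Together with (27), (29), and $\|q^k-v^k\|\le C_1\delta_N$, this proves the second bound in (26). ∎

**Corollary (conservation laws).** *In the setting of Theorem 2, mass is conserved exactly and*

$$\sup_{k\ge0}\ \sup_{n\ge0}\ |\lambda_n^\pm(q^k)-\lambda_n^\pm(q_0)|\le C\delta_N. \tag{30}$$

*If $w(j)=(1+j)^s$, each polynomial KdV integral $H_m=\int\big(\tfrac12(\partial_x^mq)^2+\cdots\big)dx$ with $2m\le s$ satisfies $\sup_k|H_m(q^k)-H_m(q_0)|\le CN^{-s}$. These bounds do not involve $\eta$.*

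*Proof.* Every $q^k$ has mean zero, and (30) follows from (14) and (25). The segment from $v^k$ to $q^k$ is bounded in $H^s$, uniformly in $k$. The gradient of $H_m$ is $(-1)^m\partial_x^{2m}q$ plus a polynomial in lower derivatives, so it is bounded in $L^2$ on that segment. Since $H_m(v^k)=H_m(q_0)$, the mean value theorem gives the claim. ∎

Theorem 2 applies to rough data. For $0<s\le1$, Li and Wu [3, Thm. 1.1] give a time discretization with step $\tau$ and $L^2$ error at most $C\tau^s\log(1/\tau)$ on $[0,T]$. Their constant and step threshold depend only on $s$, $T$, and the $H^s$ norm of the data. After rescaling and a Galilean shift, this is (8). The corrected method therefore has error at most $C(1+t)\big(\tau^s\log(1/\tau)+N^{-s}\big)$ for all time.

We next verify (8) for the type of solver used in [1]. Let $\mathcal I_N$ be trigonometric interpolation at $2N+1$ equally spaced points. The pseudo-spectral system without dealiasing is

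$$\dot y=F(y):=\Lambda y+6\,\mathcal I_N(yy_x),\qquad\Lambda=-\partial_x^3+6c\,\partial_x. \tag{31}$$

We integrate it by an explicit RK method of order $p$, with stability polynomial $\mathcal R$ and a step $\tau$ that divides $T$. For a fixed $C_0$, we require

$$\tau N^3\le C_0,\qquad|\mathcal R(i\xi)|\le1+C_0\tau\quad\text{for real }|\xi|\le2\tau(2\pi N)^3. \tag{32}$$

If the stability region contains an imaginary interval around zero, (32) holds whenever $\tau N^3$ is small. For any method it holds when $\tau^pN^{3p+3}$ is bounded, since $\mathcal R(i\xi)=e^{i\xi}+O(|\xi|^{p+1})$.

**Theorem 3 (the corrected pseudo-spectral solver).** *Let $q_0\in H^s_0$ with $s\ge3p+3$, take $w(j)=(1+j)^s$, and assume (32). The RK discretization of (31) is admissible with $\eta=\tau^p+N^{1-s}$. For large $N$, its corrected version satisfies*

$$\sup_{k\ge0}d(q^k)\le CN^{-s},\qquad\|q_{\rm num}(t)-S(t)q_0\|\le C(1+t)(\tau^p+N^{1-s}) \tag{33}$$

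*at all time levels, with $C$ independent of $t$, $\tau$, and $N$.*

*Proof.* By Theorem 2 it suffices to prove (8). Constants may now depend on $R$, $T$, $c$, $s$, $C_0$, and the RK method. We work on trigonometric polynomials of degree at most $N$.

On polynomials of degree at most $2N$, the map $\mathcal I_N$ sends the modes $N<|j|\le2N$ injectively to nonzero modes of smaller modulus. It is therefore bounded there on $H^\sigma$, $\sigma\ge0$, uniformly in $N$. It also preserves the mean, so the scheme maps $X_N$ to itself.

*Consistency.* Write $F(y)=\Lambda y+Q(y,y)$ with $Q(f,g)=3\mathcal I_N((fg)_x)$, and put $|f|_m=\|f\|_{H^{s-3m}}$. Sobolev multiplication gives

$$|\Lambda f|_{m+1}\le C|f|_m,\qquad|Q(f,g)|_{m+l+1}\le C|f|_m|g|_l\qquad(m+l\le p).$$

Bernstein's inequality also gives

$$|\Lambda f|_m\le CN^3|f|_m,\qquad|Q(f,g)|_{m+l}\le CN|f|_m|g|_l\qquad(m+l\le p+1).$$

Start from a state $y$ bounded in $H^s$, and consider the stages $Y_i(\theta)=y+\theta\sum_{l<i}a_{il}F(Y_l(\theta))$ for $0\le\theta\le\tau$. For $m\ge1$,

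$$\partial_\theta^mY_i=\sum_{l<i}a_{il}\big(\theta\,\partial_\theta^mF(Y_l)+m\,\partial_\theta^{m-1}F(Y_l)\big).$$

Since $\tau N^3\le C_0$, induction over the stages gives $|\partial_\theta^mY_i|_m\le C$ for $0\le m\le p+1$. The same bounds hold for the RK output.

The exact solution of (31) from $y$ stays bounded in $H^s$ over one step, because $\Lambda$ is skew-adjoint and $\tau N\to0$. Its time derivatives then obey the same bounds. By Taylor's theorem and the order conditions, it differs from the RK output by at most $C\tau^{p+1}$ in $L^2$.

Now let $y_0\in X_N$ satisfy $\|y_0\|_w\le R$, and put $v(t)=S(t)y_0$ and $y(t)=P_Nv(t)$. Both are bounded in $H^s$ by (F4). The defect of $y(t)$ in (31) is

$$6P_N(vv_x-yy_x)+6(P_N-\mathcal I_N)(yy_x),$$

which is $O(N^{1-s})$ in $L^2$. The nonlinear term has $L^2$ Lipschitz constant $CN$ on bounded subsets of $H^s$. Gronwall's inequality over one step therefore shows that the RK step from $y_j=y(j\tau)$ misses $y_{j+1}$ by at most $C\tau\eta$.

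*Error recursion.* Let $e_j$ be the numerical solution minus $y_j$, and suppose that $\|e_j\|\le N^{-3/2}$. Since $F$ is quadratic, the stage differences satisfy

$$\Delta_i=e_j+\tau\sum_{l<i}a_{il}F'(Y_l+\Delta_l/2)\Delta_l.$$

We have $\|F'(f)-F'(g)\|\le CN\|f-g\|_\infty$ in the $L^2$ operator norm. Also $\|Y_l-y_j\|_\infty\le C\tau$ and $\|\Delta_l\|_\infty\le CN^{1/2}\|\Delta_l\|$. Put $J_j=F'(y_j)$, so that $\tau\|J_j\|\le C$. Induction over the stages gives $\|\Delta_l\|\le C\|e_j\|$ and $F'(Y_l+\Delta_l/2)=J_j+O(1)$. Hence

$$e_{j+1}=\mathcal R(\tau J_j)e_j+O(\tau\|e_j\|+\tau\eta). \tag{34}$$

*Stability.* Split $J_j=M_j+E_j+O(1)$, where

$$M_jf=\Lambda f+3P_N\big(y_jf_x+(y_jf)_x\big),\qquad E_jf=6(\mathcal I_N-P_N)(y_jf_x).$$

The operator $M_j$ is skew-adjoint, with norm at most $2(2\pi N)^3$ for large $N$. The aliasing term $E_j$ has norm $O(N)$, but it couples only modes $k,l$ with $|k-l|>N$. For such modes, the eigenvalues of $\Lambda$ satisfy $|\Lambda_k-\Lambda_l|\ge N^3$, because $|k^3-l^3|\ge|k-l|^3/4$.

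Define $(U_j)_{kl}=-(E_j)_{kl}/(\Lambda_k-\Lambda_l)$ on these entries, and zero elsewhere. Then $\Lambda U_j-U_j\Lambda=-E_j$. Schur's test gives $\|U_j\|\le CN^{-2}\|\hat y_j\|_{\ell^1}\le CN^{-2}$. Since $U_j$ is linear in $y_j$, we also have $\|U_{j+1}-U_j\|\le C\tau$. Using $\|M_j-\Lambda\|\le CN$, we conclude that

$$(1+U_j)^{-1}J_j(1+U_j)=M_j+O(1).$$

By (32), $\|\mathcal R(\tau M_j+O(\tau))\|\le1+C\tau$. Thus (34) shows that $f_j=(1+U_j)^{-1}e_j$ satisfies

$$\|f_{j+1}\|\le(1+C\tau)\|f_j\|+C\tau\eta.$$

Since $e_0=0$, it follows that $\|e_j\|\le C\eta$ for $j\tau\le T$. Because $\eta\le CN^{-3}$, the assumption $\|e_j\|\le N^{-3/2}$ propagates for large $N$. Adding $\|v-P_Nv\|\le CN^{-s}$ proves (8). ∎

The final result shows that the term $t\eta$ in (26) is attained, and that the three classical invariants cannot replace the gap lengths.

**Proposition (sharpness).** *Let $w(j)=(1+j)^s$ with $s\ge1$.*

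*(a) For every nonzero $q_0\in H^s_0$, there is an admissible integrator whose corrected error at $t=kT$ is at least $2\|q_0\|\eta t-C(1+t)\delta_N$, as long as $\eta t$ is below a fixed positive constant.*

*(b) There are a smooth $q_0$, a constant $c_1>0$, and an admissible integrator defined on $H^s_0$ that conserves mass, momentum, and energy exactly, but whose uncorrected iterates satisfy*

$$\|\Phi_T^k(q_0)-S(kT)q_0\|\ge c_1\eta k^2\qquad\text{for }1\le k\le c_1\eta^{-1/2}.$$

*Proof.* (a) Take $\Phi_t(y)=(S(t)y)(\cdot+\eta t)$, which is admissible by (F4). It is the exact flow of (2) with $c+\eta/6$ in place of $c$. Theorem 2 for that equation places $q^k$ within $C(1+t)\delta_N$ of $(S(t)q_0)(\cdot+\eta t)$.

All $v\in\mathcal T$ have norm $\|q_0\|$. By (5), there is a fixed $J$ with $\|P_Jv\|\ge\|q_0\|/2$ on $\mathcal T$. For $0\le\xi\le1/(2J)$, Parseval's identity gives

$$\|v(\cdot+\xi)-v\|\ge4\xi\|P_Jv\|\ge2\xi\|q_0\|.$$

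Taking $v=S(t)q_0$ and $\xi=\eta t$ proves (a).

(b) Let $c=0$. We use the identities $\frac12\|q\|^2=\sum_n2\pi nI_n$ and $\omega_n=\partial H_1/\partial I_n$, where $H_1$ is the energy, and the analytic expansion $\omega_n=(2\pi n)^3-6I_n+O(|I|^2)$ [18]. Choose $q_0$ with $I_1,I_2,I_3$ small and positive, and all other actions zero. Let $\Theta^\sigma$ be the flow of

$$\frac{d}{d\sigma}(I_1,I_2,I_3)=\chi\;(1,2,3)\times(\omega_1,\omega_2,\omega_3),$$

with all other actions and all angles $\arg z_n$ fixed. Here $\chi$ is a smooth cutoff in $I_1,I_2,I_3$ and $\sum_{n>3}n^3I_n$. It equals one near the values for $q_0$, and its small compact support lies in $\{I_1,I_2,I_3>0\}$.

The field is orthogonal to both factors of the cross product, so $\Theta^\sigma$ conserves momentum and energy. It moves only three Birkhoff coordinates, at bounded speed. Hence $\Phi_t=S(t)\circ\Theta^{\eta t}$ is admissible by (F2) and (F4).

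At $I=0$ the cross product equals $(2\pi)^3(30,-24,6)$. Near $q_0$ we thus have $d\omega_1/d\sigma=-180(2\pi)^3+O(|I|)\ne0$. After $k$ windows, the error in $\arg z_1$ is

$$T\sum_{j=1}^k\big[\omega_1(\Theta^{j\eta T}q_0)-\omega_1(q_0)\big].$$

For small $c_1$ and $k\le c_1\eta^{-1/2}$, its modulus is comparable to $\eta k^2$ and is at most one. Both solutions stay in a compact set on which $z_1$ is Lipschitz and bounded away from zero. This proves (b). ∎

## 4. Discussion

The results turn the property examined in [1], preservation of integrable structure, into a theorem for the corrected solver. Once periodized, the four $\operatorname{sech}^2$ initial states of that study are smooth, so Theorem 3 applies to them with $p=8$ and any $s\ge27$. They are not exact multi-solitons, and their dispersive radiation is covered by the same bound. Estimate (30) controls every periodic and antiperiodic eigenvalue, including those that determine the soliton amplitudes.

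An exponential error bound guarantees accuracy only for times of order $\log(1/\eta)$. Bound (26) guarantees it for $t\ll1/(\eta+\delta_N)$. Beyond that time the phases may be wrong, but the corrected states remain within $C_1\delta_N$ of states with exactly the right spectrum. Unlike the analyses in [4,5], the estimate concerns the full error and arbitrary data. It has the same time dependence as the bound in [10] and needs no solution formula. Part (b) of the Proposition shows that it cannot be deduced from accuracy and the three conservation laws enforced in [8]. That example is a constructed map, and it makes no claim about the particular scheme of [8].

The extra cost is small for explicit solvers. One iteration of (7) solves two symmetric eigenvalue problems of order at most $4N+1$ and costs $O(N^3)$ operations. For Sobolev weights, a window needs $O(\log N)$ iterations, and only $O(1)$ if $\eta=O(\delta_N)$. Under (32), time stepping already costs at least a constant times $N^4\log N$ per window. The relative overhead is therefore $O(1/N)$. For integrators that take much larger steps, the corrector may dominate the cost.

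The analysis has several limitations. First, the constants and thresholds come partly from compactness and are not explicit. They may be unfavorable for narrow solitons in a long domain, where the spectral bands are thin. Second, the eigenvalue problems are assumed to be solved exactly. Third, Theorem 3 uses an odd number of grid points and a fixed step, whereas the code in [1] uses an even number and adaptive steps. Theorem 2 covers such variants whenever (8) holds. Fourth, the method relies on exact integrability and does not apply as it stands to variable bathymetry or damping. No numerical experiments were performed.

## 5. Conclusions

We have constructed a corrector for periodic KdV solvers that restores the gap lengths of the Hill operator and converges at a mesh-independent rate, whether the gaps are open or closed. Combined with any integrator that converges on finite time intervals in the sense of (8), it keeps the corrected states within $O(N^{-s})$ of the exact invariant torus for all time. The global error then grows at most linearly, for every initial state in $H^s$ with $s>0$. Explicit constants and an implementation in existing pseudo-spectral codes are natural next steps.
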